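\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\DeclareMathOperator{\CAT}{CAT}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bphi}{\bar\varphi}
\newcommand{\bX}{\partial_\infty X}
\newcommand{\tm}{\tilde m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\epsilon}

\title[Gibbs measures on CAT(-1) spaces: a short proof]{Gibbs measures and equilibrium states on CAT(-1) spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dilsavor and Thompson constructed a Gibbs measure for every bounded continuous potential with the Bowen property for the geodesic flow of a CAT(-1) space. Under a dimension hypothesis, they showed that it is the unique equilibrium state when it is finite. We give short proofs of both statements. We obtain the invariant current in one step, as a limit of Poincar\'e sums over pairs of orbit points. We obtain uniqueness by applying Jensen's inequality to the group element recorded at a first return. No conditional measures are used, and the dimension hypothesis is not needed.
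\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the theorem of Dilsavor and Thompson \cite{DT} on Gibbs measures and equilibrium states for $\CAT(-1)$ spaces. It uses elementary $\CAT(-1)$ geometry and the classical ergodic theory listed in \S\ref{s.ergodic}, and it assumes no result from \cite{DT}.

Throughout, $(X,d)$ is a proper, geodesically complete $\CAT(-1)$ space, and $\Gamma$ is a non-elementary discrete group of isometries, possibly with torsion. The space $GX$ of isometric embeddings $c\colon\RR\to X$ carries the metric
\[
d_{GX}(c,c')=\int_\RR d(c(s),c'(s))\,e^{-2|s|}\,ds
\]
and the geodesic flow $(g_tc)(s)=c(s+t)$. Let $\pi\colon GX\to GX_0=\Gamma\backslash GX$ be the quotient map. The non-wandering set $\Omega X_0$ is the image of the set $\Omega X$ of lines with both endpoints in the limit set $\Lambda$. We fix a bounded continuous function $\varphi\colon GX_0\to\RR$ whose lift to $GX$ has the Bowen property. This property, the Gibbs property and the exponent $\delta_\varphi$ are defined below exactly as in \cite{DT}.

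\begin{thmx}\label{thm.A}
If $\Gamma$ has finite critical exponent, then a Patterson--Sullivan construction yields a flow-invariant Radon measure $m_\varphi$ on $GX_0$ with the following properties.
\begin{enumerate}
\item Its support is $\Omega X_0$.
\item Its lift to $GX$ is a quasi-product of two quasi-conformal measures of exponent $\delta_\varphi$ and Lebesgue measure along the flow (Proposition \ref{prop.product}).
\item Its lift has the Gibbs property for $\varphi$ with exponent $\delta_\varphi$.
\item If it is conservative, then it is ergodic.
\end{enumerate}
\end{thmx}

The pressure $P(\varphi)$ is the supremum of $h_\nu+\int\varphi\,d\nu$ over flow-invariant probability measures $\nu$ on $GX_0$, where $h_\nu$ is the entropy of $g_1$. An equilibrium state is a measure attaining the supremum.

\begin{thmx}\label{thm.B}
Let $m$ be an ergodic flow-invariant probability measure on $GX_0$ whose lift has the Gibbs property for $\varphi$ with exponent $\sigma$. Then $P(\varphi)=\sigma$, and $m$ is the unique equilibrium state for $\varphi$. In particular, if a measure $m_\varphi$ as in Theorem \ref{thm.A} is finite, then its normalization is the unique equilibrium state.
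\end{thmx}

Theorem \ref{thm.A} is \cite[Theorem A]{DT}. Theorem \ref{thm.B} contains \cite[Theorem C]{DT}, which also assumes that $\Omega X$ has finite upper box dimension. The intermediate result \cite[Theorem B]{DT} builds a partition subordinate to the strong unstable sets as a tool for uniqueness. We bypass that partition and do not reprove its existence.

\subsection{Previous results}
The construction originates with Patterson \cite{Pa} and Sullivan \cite{Su}. Roblin \cite{Ro} treated $\CAT(-1)$ spaces, and Coornaert \cite{Co} gave a coarse version. For pinched negatively curved manifolds, uniqueness is due to Otal and Peign\'e \cite{OP} when $\varphi=0$ (see also Ledrappier \cite{Le}), and to Paulin, Pollicott and Schapira \cite{PPS} for H\"older potentials. These proofs, like the one in \cite{DT}, compare conditional measures on unstable leaves.

Two recent papers are close to ours. Climenhaga, Thompson and Wang \cite{CTW} prove uniqueness using specification and partitions adapted to induced maps. Their result covers torsion-free actions on $\CAT(-1)$ spaces, under a strong positive recurrence hypothesis. Liu and Liu \cite{LL} treat $\varphi=0$ on non-compact manifolds of non-positive curvature. They code returns by deck transformations to build unstable partitions, and apply the Otal--Peign\'e method to measures on the regular set. They exclude measures on the singular set by counting return labels, with a fixed return set and a growing sampling time, following Knieper \cite{Kn} and Ricks \cite{Ri}. Sections \ref{s.return} and \ref{s.equilibrium} use the same coding and the same device. What we add is that a weighted count of this kind excludes \emph{every} ergodic measure other than $m$, so the whole leafwise theory can be dropped.

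\subsection{Proof ideas}
\subsubsection{On the proof of Theorem \ref{thm.A}}
We use the weight $\bphi(x,y)$ introduced in \cite{DT}, which is additive along geodesics only up to a bounded error. In \cite{DT}, this leads to a boundary quasi-cocycle, then to a quasi-invariant current, and finally to a cohomological correction that makes the current invariant. We instead place the mass $e^{\bphi(x,y)}$ directly on each pair $(x,y)$ of orbit points. This measure is exactly invariant, and Patterson's limiting procedure in both variables pushes it to the boundary. The product structure and the Gibbs property are read off from the sum.

\subsubsection{On the proof of Theorem \ref{thm.B}}
For an ergodic measure $\nu$, we induce $g_\tau$ on a fixed bounded set, and record the return time and the group element. This partition generates, so its Shannon entropy bounds $\tau h_\nu$ up to a fixed factor. By Kac's formula, the mean return time does not depend on $\tau$, so non-compactness costs only a constant. If $\nu\ne m$, the group elements typical for $\nu$ have total weight tending to $0$ as $\tau\to\infty$, and this gain beats the constant. This is a form of Bowen's uniqueness argument \cite{Bo}. The use of Kac's formula to obtain finite entropy goes back to Ma\~n\'e \cite{Ma}.

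\subsection{Organization of paper}
Section \ref{s.prelim} contains the preliminaries. We construct $m_\varphi$ in \S\ref{s.PS} and finish Theorem \ref{thm.A} in \S\ref{s.gibbs}. Sections \ref{s.return} and \ref{s.equilibrium} prove Theorem \ref{thm.B}, and depend only on \S\ref{s.prelim}.

\section{Preliminaries}\label{s.prelim}

\subsection{Geometry}
Fix $p\in X$ and write $|\gamma|=d(p,\gamma p)$. For each $R$, only finitely many $\gamma\in\Gamma$ have $|\gamma|\le R$. The set $\Lambda$ is infinite, and $\Gamma$ acts minimally on it. Let $\bar X=X\cup\bX$, let $Y$ be $\bar X\times\bar X$ with the diagonal of $\bX$ removed, and let $\partial^2_\infty X=Y\cap(\bX\times\bX)$. Balls are open. We use the following standard facts \cite{BH,Ro}.

\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The distance between two geodesics is a convex function of time. Hence
\[
d(c(0),c'(0))\le d_{GX}(c,c')\le d(c(0),c'(0))+1,
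\]
and every point of a ray $[x,\xi)$ is within $d(x,x')$ of $[x',\xi)$.
\item\label{G2} Each pair in $Y$ is joined by a unique geodesic, which depends continuously on the pair. In a triangle with vertices in $\bar X$, each side lies within distance $1$ of the union of the other two.
\item\label{G3} If $c(+\infty)=c'(+\infty)$, then for some $u$ we have $d_{GX}(g_tc,g_{t+u}c')\to0$ as $t\to+\infty$. The same holds at $-\infty$.
\item\label{G4} Given $L,\eps>0$, there is $S$ with the following property. If $d(x,x')\le L$ and $d(y,y')\le L$, then each point of $[x,y]$ at distance at least $S$ from $x$ and $y$ is within $\eps$ of $[x',y']$.
\end{enumerate}

Define $\theta(c)$ by requiring $c(-\theta(c))$ to be the point of $c$ nearest to $p$, so that $\theta(g_uc)=\theta(c)+u$. The map $c\mapsto(c(-\infty),c(+\infty),\theta(c))$ is a homeomorphism $GX\to\partial^2_\infty X\times\RR$, the Hopf parametrization.

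We identify functions on $GX_0$ with their lifts. The lift $\tm$ of a Radon measure $m$ on $GX_0$ is defined by $\int f\,d\tm=\int\sum_{\gamma\in\Gamma}f\circ\gamma\,dm$. Every $\Gamma$-invariant Radon measure on $GX$ is the lift of a unique $m$; this is the convention of \cite[\S2.6]{PPS} and \cite{DT}. Note that $m(\pi E)\le\tm(E)$ for Borel sets $E\subseteq GX$.

\subsection{The Bowen property and the weight function}
For $t\ge0$, let $\Phi(c,t)=\int_0^t\varphi(g_sc)\,ds$ and
\[
B_t(c,r)=\{c'\in GX: d_{GX}(g_sc,g_sc')<r\text{ for all }s\in[0,t]\}.
\]
The \emph{Bowen property} says that, for some $\eps>0$, the quantity $|\Phi(c,t)-\Phi(c',t)|$ is uniformly bounded over all $c$, $t$ and $c'\in B_t(c,\eps)$. The next lemma follows \cite[Proposition 4.3]{CLT} and \cite[\S3]{DT}.

\begin{lemma}\label{lem.fellow}
Fix $L>0$. Consider $c,c'\in GX$ and $t,t'\ge0$ with $d(c(0),c'(0))\le L$ and $d(c(t),c'(t'))\le L$.
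\begin{enumerate}[label=(\alph*)]
\item The quantity $|\Phi(c,t)-\Phi(c',t')|$ has a bound depending only on $L$ and $\varphi$.
\item If $f\colon GX\to\RR$ is bounded and uniformly continuous, then as $t\to\infty$ we have $\int_0^tf(g_sc)\,ds-\int_0^{t'}f(g_sc')\,ds=o(t)$, uniformly in $c,c',t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $|t-t'|\le2L$, so we may assume that $t$ is large. Given $\eps\in(0,1)$, take $S$ from \ref{G4}. There are $s_1,s_2\in[0,t']$ with $d(c(S),c'(s_1))\le\eps$ and $d(c(t-S),c'(s_2))\le\eps$. These times are within $L+1$ of $S$ and $t-S$ respectively. Thus $s_1<s_2$, and $s_2-s_1$ is within $2\eps$ of $t-2S$. Put $u=s_1-S$. By convexity, $d(c(s),c'(s+u))\le3\eps$ on $[S,t-S]$. Taking $D$ with $e^{-2D}<\eps$, we obtain
\[
d_{GX}(g_sc,g_{s+u}c')\le3\eps+e^{-2D}<4\eps\qquad\text{for }s\in[S+D,\,t-S-D].
\]
The parts of the two orbit segments not matched in this way have length bounded in terms of $L$ and $\eps$. For (a), let $4\eps$ be a scale for the Bowen property. For (b), let $\eps$ be arbitrarily small.
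\end{proof}

Following \cite{DT}, define the $\Gamma$-invariant weight
\[
\bphi(x,y)=\sup\{\Phi(c,d(x,y)): c\in GX,\ c(0)=x,\ c(d(x,y))=y\},
\]
and abbreviate $\bphi(\gamma)=\bphi(p,\gamma p)$. We define $\bar f$ in the same way for any bounded continuous $f$ on $GX_0$. By Lemma \ref{lem.fellow}(a), $\bphi(c(0),c(t))-\Phi(c,t)$ is bounded, and $\bphi$ changes by a bounded amount when its arguments move by at most $1$. Moving them in unit steps, we find $K>0$ such that
\begin{equation}\label{eq.weight}
|\bphi(x,y)-\Phi(c,t)|\le K\bigl(1+d(x,c(0))+d(y,c(t))\bigr)
\end{equation}
for all $x,y\in X$, $c\in GX$ and $t\ge0$.

Let $U_R(z,z')$ be the set of pairs in $Y$ whose oriented geodesic meets $B(z,R)$ and then, at the same or a later time, meets $B(z',R)$. It is open by \ref{G2}, and the sets $U_R(p,p)$ increase to $Y$. If $x,y\in X$ and $(x,y)\in U_R(z,z')$, we cut $[x,y]$ into three pieces and apply \eqref{eq.weight} four times to get
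\begin{equation}\label{eq.additive}
|\bphi(x,y)-\bphi(x,z)-\bphi(z,z')-\bphi(z',y)|\le4K(1+R).
\end{equation}

\subsection{The Gibbs property}
A measure $\tm$ on $GX$ has the \emph{Gibbs property for $\varphi$ with exponent $\sigma$} if, for each compact $F\subset GX$ and all sufficiently large $r$, there is $C\ge1$ such that
\[
C^{-1}\le\frac{\tm(B_t(c,r))}{e^{\Phi(c,t)-\sigma t}}\le C\qquad\text{whenever }c\in F,\ t\ge0,\ g_tc\in\Gamma F.
\]
Subtracting a constant from $\varphi$ reduces us to $\sigma=0$. We replace Bowen balls by the sets
\[
V_R(\gamma)=\{c\in GX: d(c(0),p)\le R,\ d(c(|\gamma|),\gamma p)\le R\}.
\]

\begin{lemma}\label{lem.tubes}
The Gibbs property with exponent $0$ holds if and only if, for all sufficiently large $R$, there is $C_R\ge1$ such that
\begin{equation}\label{eq.gibbs}
C_R^{-1}e^{\bphi(\gamma)}\le\tm(V_R(\gamma))\le C_Re^{\bphi(\gamma)}\qquad\text{for all }\gamma\in\Gamma.
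\end{equation}
\end{lemma}

\begin{proof}
Suppose that $t\ge 0$, $d(c(0),p)\le L$ and $d(c(t),\gamma p)\le L$. Then
\begin{equation}\label{eq.near}
\bigl||\gamma|-t\bigr|\le2L,\qquad c\in V_{3L}(\gamma),\qquad|\bphi(\gamma)-\Phi(c,t)|\le K(1+2L).
\end{equation}
By \ref{G1}, we also have $V_{r-3L-2}(\gamma)\subseteq B_t(c,r)\subseteq V_{r+3L}(\gamma)$. So \eqref{eq.gibbs} implies the Gibbs property. For the converse, take $F=\{c:c(0)=p\}$, $L=0$, and $c$ extending $[p,\gamma p]$.
\end{proof}

\subsection{Facts from ergodic theory}\label{s.ergodic}
Besides Birkhoff's theorem, we use the following results for measure-preserving systems on standard Borel spaces.

\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} (Hopf \cite{Ho}.) Let $(g_t)$ be conservative for a $\sigma$-finite measure $m$, let $\rho>0$ be integrable, and let $f$ be bounded. Almost everywhere, as $t\to+\infty$ and as $t\to-\infty$, the integral $\int_0^t\rho\circ g_s\,ds$ diverges and $\int_0^t(f\rho)\circ g_s\,ds\big/\int_0^t\rho\circ g_s\,ds$ converges. Both limits equal the conditional expectation of $f$ on the invariant sets, with respect to $\rho\,dm$.
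\item\label{E2} (Pugh--Shub \cite{PS}, Abramov \cite{Ab}.) If a flow is ergodic for a probability measure $\nu$, then $g_\tau$ is ergodic for all but countably many $\tau>0$. Its entropy is $\tau h_\nu$.
\item\label{E3} (Kac, Abramov \cite{Ab}.) Let $g$ be invertible and ergodic for a probability measure $\nu$, and let $\nu(F)=1/\ell>0$. Let $N$ be the first return time to $F$ and $T=g^N$ the return map. Then $T$ is invertible and ergodic for $\nu_F=\ell\,\nu|_F$, and $h(T)=\ell\,h(g)$. For bounded $\psi$, we have $\int\sum_{j=0}^{N-1}\psi\circ g^j\,d\nu_F=\ell\int\psi\,d\nu$.
\item\label{E4} (Kolmogorov--Sinai; see \cite{Rk}.) Let $T$ preserve a probability measure and be invertible, and let $\cA$ be a countable partition with $H(\cA)<\infty$. If the partitions $T^n\cA$, $n\in\ZZ$, separate the points of a set of full measure, then $h(T)=\lim\frac1nH(\bigvee_{j=0}^{n-1}T^{-j}\cA)\le H(\cA)$.
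\item\label{E5} (See \cite{Rk}.) The entropy of an invariant probability measure is the average of the entropies of its ergodic components.
\end{enumerate}

\section{The Patterson--Sullivan construction in two variables}\label{s.PS}

Assume that $\Gamma$ has finite critical exponent. Since $|\bphi(\gamma)|\le\|\varphi\|_\infty|\gamma|$, the number
\[
\delta_\varphi=\inf\Bigl\{s:\sum_{\gamma\in\Gamma}e^{\bphi(\gamma)-s|\gamma|}<\infty\Bigr\}
\]
is finite. In \S\ref{s.PS} and \S\ref{s.gibbs} we replace $\varphi$ by $\varphi-\delta_\varphi$, so that $\delta_\varphi=0$. For numbers or measures, $A=e^{\pm C}B$ means $e^{-C}B\le A\le e^CB$. An inequality between measures on an open set persists under vague limits, as one sees by testing against non-negative functions with compact support in that set.

\subsection{The invariant current}
We use a variant of Patterson's slowly varying weights. For $k\ge1$, let
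\[
\omega_k(\gamma)=Z_k^{-1}\exp\Bigl(\tfrac1k\min\{|\gamma|,\,2t_k-|\gamma|\}\Bigr),
\]
where $Z_k$ is chosen so that $\sum_\gamma\omega_k(\gamma)e^{\bphi(\gamma)}=1$. Since $\delta_\varphi=0$, the constant $Z_k$ is finite for every choice of $t_k$, and it increases to $\sum_\gamma e^{\bphi(\gamma)+|\gamma|/k}=\infty$ as $t_k\to\infty$. Choose $t_k$ so that $Z_k\ge k$. Then
\begin{equation}\label{eq.omega}
\lim_{k\to\infty}\omega_k(\gamma)=0,\qquad\omega_k(\gamma^{-1})=\omega_k(\gamma),\qquad\omega_k(\gamma^{-1}a)=e^{\pm|\gamma|/k}\omega_k(a).
\end{equation}
Writing $\cD$ for a Dirac mass, define
\begin{gather*}
\mu_k^-=\sum_{a\in\Gamma}\omega_k(a)e^{\bphi(ap,p)}\cD_{ap},\qquad
\mu_k^+=\sum_{b\in\Gamma}\omega_k(b)e^{\bphi(p,bp)}\cD_{bp},\\
\lambda_k=\sum_{a,b\in\Gamma}\omega_k(a)\omega_k(b)e^{\bphi(ap,bp)}\cD_{(ap,bp)}.
\end{gather*}
Both $\mu_k^\pm$ are probability measures on $\bar X$, because $\bphi(ap,p)=\bphi(a^{-1})$. We compare the sums term by term, using \eqref{eq.omega}, the invariance of $\bphi$, and \eqref{eq.additive}. This gives $\gamma_*\lambda_k=e^{\pm2|\gamma|/k}\lambda_k$ and
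\[
\lambda_k=e^{\pm(4K(1+R)+|\gamma|/k)}\,e^{\bphi(\gamma)}\,\mu_k^-\otimes\gamma_*\mu_k^+\qquad\text{on }U_R(p,\gamma p).
\]
Taking $\gamma$ to be the identity shows that the $\lambda_k$ are uniformly bounded on compact subsets of $Y$. Pass to a subsequence along which $\mu_k^\pm\to\mu^\pm$ weakly on $\bar X$ and $\lambda_k\to\lambda$ vaguely on $Y$. Since $\omega_k\to0$ pointwise, $\mu^\pm$ are probability measures on $\Lambda$. The measure $\lambda$ is $\Gamma$-invariant, and
\begin{equation}\label{eq.key}
\lambda=e^{\pm4K(1+R)}\,e^{\bphi(\gamma)}\,\mu^-\otimes\gamma_*\mu^+\qquad\text{on }U_R(p,\gamma p).
\end{equation}
In particular, $\lambda$ is equivalent to the restriction of $\mu^-\otimes\mu^+$ to $\partial^2_\infty X$.

\subsection{Quasi-conformality and the Gibbs state}
For $\gamma\in\Gamma$ and $x,y\in X$, let
\begin{gather*}
Q^-_\gamma(x)=\bphi(x,\gamma p)-\bphi(x,p),\qquad Q^+_\gamma(y)=\bphi(\gamma p,y)-\bphi(p,y),\\
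G(x,y)=\bphi(x,y)-\bphi(x,p)-\bphi(p,y).
\end{gather*}
Extend these functions to $\bX$ and $\partial^2_\infty X$ by taking upper limits.

\begin{proposition}\label{prop.product}
For every $\gamma\in\Gamma$, we have
\[
d\gamma_*\mu^\pm=e^{\pm80K}e^{Q^\pm_\gamma}\,d\mu^\pm,\qquad d\lambda=e^{\pm80K}e^{G}\,d\mu^-d\mu^+.
\]
Both $\mu^-$ and $\mu^+$ have support $\Lambda$.
\end{proposition}

\begin{proof}
Let $z\in X$ and $\eta\in\bX$. By \ref{G3}, some ball $B(q,1)$ meets both $[z,\eta)$ and $[p,\eta)$. It then meets $[z,y]$ and $[p,y]$ for all $y$ near $\eta$. For these $y$, \eqref{eq.additive} shows that $\bphi(z,y)-\bphi(p,y)$ is within $16K$ of the constant $\bphi(z,q)-\bphi(p,q)$. The same argument applies with the variables reversed. If $z$ lies on the line from $\xi$ to $\eta$, then near $(\xi,\eta)$ the function $G(x,y)$ is within $8K$ of
\[
[\bphi(x,z)-\bphi(x,p)]+[\bphi(z,y)-\bphi(p,y)].
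\]
So each of $Q^\pm_\gamma$ and $G$, together with its extension, is within $40K$ of a constant on an open neighborhood of any given point at infinity. Now $\log(d\gamma_*\mu_k^\pm/d\mu_k^\pm)$ is within $|\gamma|/k$ of $Q^\pm_\gamma$, and $d\lambda_k=e^Gd\mu_k^-d\mu_k^+$. Passing to the limit on each such neighborhood proves the formulas. They show that the supports of $\mu^\pm$ are $\Gamma$-invariant, so minimality gives the last claim.
\end{proof}

In the language of \cite[\S3]{DT}, the measures $\mu^+$ and $\mu^-$ are quasi-conformal of exponent $\delta_\varphi$ for the original potential and its flip. Up to a bounded error, $-G/2$ is the weighted Gromov product.

Define $d\tm=d\lambda\,dt$ in the Hopf parametrization. This measure is flow-invariant. It is also $\Gamma$-invariant, since $\Gamma$ preserves $\lambda$ and acts by translations in the time coordinate. Its support is $\Omega X$. It is Radon, since \eqref{eq.key} gives
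\begin{equation}\label{eq.growth}
\tm\{c:d(c(0),p)<R\}\le2R\,\lambda(U_R(p,p))\le2R\,e^{4K(1+R)}.
\end{equation}
Let $m_\varphi$ be the measure on $GX_0$ with lift $\tm$. We have proved parts (1) and (2) of Theorem \ref{thm.A}.

\section{The Gibbs property and ergodicity}\label{s.gibbs}

The lower bound in the next proof is a version of Sullivan's shadow lemma \cite{Su}.

\begin{proposition}\label{prop.gibbs}
The measure $\tm$ has the Gibbs property with exponent $0$.
\end{proposition}

\begin{proof}
We verify \eqref{eq.gibbs}. Lines in $V_R(\gamma)$ have endpoints in $U_{R+1}(p,\gamma p)$, and each orbit spends time at most $2R$ in $V_R(\gamma)$. Conversely, by \eqref{eq.near}, an orbit with endpoints in $U_R(p,\gamma p)$ spends time at least $1$ in $V_{3R+1}(\gamma)$. Thus
\[
\tm(V_R(\gamma))\le2R\,\lambda(U_{R+1}(p,\gamma p)),\qquad\tm(V_{3R+1}(\gamma))\ge\lambda(U_R(p,\gamma p)).
\]
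The upper bound now follows from \eqref{eq.key}. It remains to find one $R$ for which $e^{-\bphi(\gamma)}\lambda(U_R(p,\gamma p))$ is bounded away from $0$.

Take disjoint compact neighborhoods $A_1,A_2\subset\bX$ of two points of $\Lambda$. Each has positive measure for both $\mu^-$ and $\mu^+$. Choose $D$ so that every line from $A_1$ to $A_2$ meets $B(p,D-1)$, and let $R=4D+1$. There are finitely many $\gamma$ with $|\gamma|\le3D+1$. For these, $U_R(p,\gamma p)$ contains $A_1\times A_2$ and so has positive measure.

Suppose that $|\gamma|>3D+1$. For $z\in X$ and $(\xi_1,\xi_2)\in A_1\times A_2$, at least one of the rays $[z,\xi_1)$, $[z,\xi_2)$ meets $B(p,D)$, by \ref{G2}. Hence either all rays from $z$ to $A_1$ meet this ball, or all rays from $z$ to $A_2$ do. Applying this to $z=\gamma p$ and $z=\gamma^{-1}p$, we obtain $i,j$ such that, for every $(\xi,\eta)\in A_i\times\gamma A_j$, there are points
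\[
x\in[\gamma p,\xi)\cap B(p,D),\qquad y\in[p,\eta)\cap B(\gamma p,D).
\]
The ray $[\gamma p,\eta)$ stays within $D$ of $[y,\eta)$, so its distance from $x$ is at least $|\gamma|-3D>1$. Therefore $\xi\ne\eta$, and by \ref{G2} the line from $\xi$ to $\eta$ has a point $x'$ within $1$ of $x$. Since $d(p,x')<D+1$, the ray $[x',\eta)$ passes within $D+1$ of $y$. This shows that $A_i\times\gamma A_j\subseteq U_R(p,\gamma p)$. By \eqref{eq.key},
\[
e^{-\bphi(\gamma)}\lambda(U_R(p,\gamma p))\ge e^{-4K(1+R)}\mu^-(A_i)\mu^+(A_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Only (4) remains, and we use the Hopf argument as in \cite{Su}. Suppose that $m_\varphi$ is conservative. The function $\rho(c)=e^{-(4K+1)d(c(0),\Gamma p)}$ is $m_\varphi$-integrable by \eqref{eq.growth}. Let $f\in C_c(GX_0)$. Let $f^\pm(c)$ be the upper limit as $t\to\pm\infty$ of the ratio in \ref{E1} if its denominator diverges, and $0$ otherwise. Both $f$ and $\log\rho$ are uniformly continuous, so by \ref{G3}, $f^\pm(c)$ depends only on $c(\pm\infty)$.

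By \ref{E1}, we have $f^-(\xi)=f^+(\eta)$ for $\lambda$-a.e.\ $(\xi,\eta)$. By Fubini's theorem, $\mu^-$-a.e.\ $\xi$ has the property that $f^+=f^-(\xi)$ holds $\mu^+$-a.e.\ on $\Lambda\setminus\{\xi\}$. If $\xi$ and $\xi'$ have this property, then $f^-(\xi)=f^-(\xi')$, because $\mu^+(\Lambda\setminus\{\xi,\xi'\})>0$. So the conditional expectation of $f$ on the invariant sets is constant. Since $C_c(GX_0)$ is dense in $L^1(\rho\,dm_\varphi)$, the measure $m_\varphi$ is ergodic.
\end{proof}

\section{The return partition}\label{s.return}

Let $\nu$ be an ergodic flow-invariant probability measure on $GX_0$. The map $\pi$ is countable-to-one, so it has a Borel section \cite[Theorem 18.10]{Ke}. We can therefore fix a bounded Borel set $F\subset GX$ on which $\pi$ is injective, with $\nu(\pi F)=1/\ell>0$. We identify $F$ with $\pi F$ and set $\nu_F=\ell\,\nu|_F$. Fix $L>0$ such that $d(c(0),p)\le L$ for all $c\in F$. The objects $F$, $\ell$ and $L$ will not depend on the time step.

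Let $\tau>0$ be such that $g_\tau$ is ergodic for $\nu$. Let $N$ and $T$ be the first return time and first return map of $g_\tau$ to $F$. Discarding a null set, we may assume that $T$ is a bijection of $F$. For $c\in F$, choose $a(c)\in\Gamma$ with
\[
g_{\tau N(c)}c=a(c)\,Tc\qquad\text{in }GX.
\]
If there are several choices, take the first in a fixed enumeration of $\Gamma$. Let $\cA$ be the countable partition of $F$ according to the value of $(N,a)$. Iterating gives
\begin{equation}\label{eq.iterate}
g_{\tau N_n(c)}c=a_n(c)\,T^nc\qquad(n\in\ZZ),
\end{equation}
where $N_n$ and $a_n$ are the cocycles generated by $N$ and $a$. For example, $a_n(c)=a(c)a(Tc)\cdots a(T^{n-1}c)$ for $n\ge1$. Thus \eqref{eq.near} holds with $t=\tau N_n(c)$ and $\gamma=a_n(c)$, for each $n\ge1$. We apply \ref{E2} and \ref{E3}, with $\psi=1$ and $\psi=\Phi(\cdot,\tau)$, to obtain
\begin{equation}\label{eq.kac}
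\begin{gathered}
h(T)=\ell\tau h_\nu,\qquad\int N\,d\nu_F=\ell,\\
\Bigl|\int\bphi(a_n)\,d\nu_F-n\ell\tau\int\varphi\,d\nu\Bigr|\le K(1+2L).
\end{gathered}
\end{equation}

The last step of the next proof condenses the flow-box argument of \cite[\S5]{DT}.

\begin{lemma}\label{lem.generator}
The partitions $T^n\cA$, $n\in\ZZ$, separate the points of a set of full $\nu_F$-measure.
\end{lemma}

\begin{proof}
The Hopf coordinate $\theta$ is bounded on $F$. The function $\Theta=\sup_{n\in\ZZ}\theta\circ T^n$ is $T$-invariant, so it is constant on a set of full measure. Suppose that $c$ and $c'$ lie in this set and are not separated. Then they have the same $N_n$ and $a_n$ for all $n$. By \eqref{eq.iterate}, $a_np$ converges to both $c(\pm\infty)$ and $c'(\pm\infty)$ as $n\to\pm\infty$. Hence $c'=g_uc$ for some $u$. By \eqref{eq.iterate} again, $T^nc'=g_uT^nc$ for all $n$. So $\Theta(c')=\Theta(c)+u$, which forces $u=0$.
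\end{proof}

\section{The Gibbs measure as the unique equilibrium state}\label{s.equilibrium}

Let $m$ be as in Theorem \ref{thm.B}. We subtract $\sigma$ from $\varphi$, so that $\sigma=0$ and \eqref{eq.gibbs} holds.

\subsection{Weighted counting}
\begin{lemma}\label{lem.count}
Fix $L>0$, and let $\Sigma(t)=\{\gamma\in\Gamma:||\gamma|-t|\le2L\}$.
\begin{enumerate}[label=(\alph*)]
\item There is $M$ such that $\sum_{\gamma\in\Sigma(t)}e^{\bphi(\gamma)}\le M$ for all $t\ge0$.
\item Let $f\in C_c(GX_0)$ and $\beta>\int f\,dm$, and let $E=\{\gamma:\bar f(\gamma)\ge\beta|\gamma|\}$. Then $\sum_{\gamma\in E\cap\Sigma(t)}e^{\bphi(\gamma)}\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $R$ for which \eqref{eq.gibbs} holds. If $\gamma,\gamma'\in\Sigma(t)$ and $V_R(\gamma)$ meets $V_R(\gamma')$, then $|\gamma^{-1}\gamma'|\le2R+4L$. So the sets $V_R(\gamma)$, $\gamma\in\Sigma(t)$, overlap with multiplicity bounded independently of $t$. Hence there is $C$ such that, for all $t$ and all $\Sigma'\subseteq\Sigma(t)$,
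\[
\sum_{\gamma\in\Sigma'}e^{\bphi(\gamma)}\le C\,\tm\Bigl(\bigcup_{\gamma\in\Sigma'}V_R(\gamma)\Bigr).
\]
The union lies in the set $W=\{c:d(c(0),p)\le R\}$, which has finite measure. This proves (a).

For (b), choose $\beta'$ with $\int f\,dm<\beta'<\beta$. By Lemma \ref{lem.fellow}(b), once $t$ is large, every $c\in V_R(\gamma)$ with $\gamma\in E\cap\Sigma(t)$ satisfies $\int_0^tf(g_sc)\,ds\ge\beta't$. By Birkhoff's theorem for the ergodic measure $m$, the set of $c\in W$ satisfying this inequality has $\tm$-measure tending to $0$.
\end{proof}

\subsection{Existence and uniqueness}
\begin{proposition}\label{prop.upper}
Let $\nu$ be an ergodic flow-invariant probability measure. The partitions $\cA$ of \S\ref{s.return} have finite entropy, and $h_\nu+\int\varphi\,d\nu\le0$. The inequality is strict if $\nu\ne m$.
\end{proposition}

\begin{proof}
We use the notation of \S\ref{s.return}. Suppose that $E\subseteq\Gamma$ and $\eps\in(0,1]$ satisfy
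\begin{equation}\label{eq.small}
\sum_{\gamma\in E\cap\Sigma(t)}e^{\bphi(\gamma)}\le\eps\qquad\text{for all }t\ge\tau.
\end{equation}
By \eqref{eq.near}, the elements of $\cA$ are labeled by pairs $(j,\gamma)$ with $j\ge1$ and $\gamma\in\Sigma(j\tau)$. Give such a pair the weight
\[
q(j,\gamma)=2^{-j}\,e^{\bphi(\gamma)}\,\eps^{-\mathbf 1_E(\gamma)}.
\]
The weights sum to at most $M+1$, and $\log q(N,a)$ is integrable because $N$ is. Jensen's inequality gives
\[
H(\cA)+\int\log q(N,a)\,d\nu_F\le\log(M+1).
\]
The choice $E=\emptyset$, $\eps=1$ is always allowed, so $H(\cA)<\infty$. Hence $h(T)\le H(\cA)$ by Lemma \ref{lem.generator} and \ref{E4}. Substituting \eqref{eq.kac} yields
\begin{equation}\label{eq.main}
\ell\tau\Bigl(h_\nu+\int\varphi\,d\nu\Bigr)\le C+\nu_F\{a\in E\}\,\log\eps,
\end{equation}
where $C=\log(M+1)+\ell\log2+K(1+2L)$ \emph{does not depend on $\tau$}. Taking $E=\emptyset$ and letting $\tau\to\infty$, as \ref{E2} permits, gives $h_\nu+\int\varphi\,d\nu\le0$.

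Now suppose that $\nu\ne m$. Choose $f\in C_c(GX_0)$ and $\beta$ with $\int f\,dm<\beta<\int f\,d\nu$, and let $E$ be as in Lemma \ref{lem.count}(b). By that lemma, \eqref{eq.small} holds with $\eps=e^{-2C-2}$ for all large $\tau$. By Birkhoff's theorem for $\nu$ and Lemma \ref{lem.fellow}(b), almost every $c\in F$ has the following property: for all large $t$, every $\gamma$ with $d(c(t),\gamma p)\le L$ belongs to $E$. Since $\tau N\ge\tau$, it follows that $\nu_F\{a\in E\}\ge\frac12$ for all large $\tau$. For such $\tau$, the right side of \eqref{eq.main} is at most $-1$.
\end{proof}

\begin{proposition}\label{prop.lower}
We have $h_m+\int\varphi\,dm\ge0$.
\end{proposition}

\begin{proof}
Apply \S\ref{s.return} to $\nu=m$ with any one admissible $\tau$, and let $\cA^n=\bigvee_{j=0}^{n-1}T^{-j}\cA$. The function $a_n$ is constant on each element of $\cA^n$. By \eqref{eq.near}, the element containing $c$ lies in $V_{3L}(a_n(c))$. By \eqref{eq.gibbs}, its $m_F$-measure is at most $C'e^{\bphi(a_n(c))}$, with $C'$ independent of $n$ and $c$. We take logarithms, integrate and use \eqref{eq.kac} to get
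\[
H(\cA^n)\ge-n\ell\tau\int\varphi\,dm-K(1+2L)-\log C'.
\]
Since $H(\cA)<\infty$, dividing by $n$ and using \ref{E4} gives $\ell\tau h_m=h(T)\ge-\ell\tau\int\varphi\,dm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
By Propositions \ref{prop.upper} and \ref{prop.lower}, the quantity $h_\nu+\int\varphi\,d\nu$ is zero for $\nu=m$ and negative for every other ergodic $\nu$. By \ref{E5}, it is then negative for every invariant probability measure $\nu\ne m$. So $P(\varphi)=0=\sigma$, and $m$ is the unique equilibrium state. Finally, a finite measure $m_\varphi$ is conservative, so it is ergodic by Theorem \ref{thm.A}. Its normalization still has the Gibbs property, and the first statement applies to it.
\end{proof}

\end{document}
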